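\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\tsched}{\mathfrak{T}}
\newcommand{\dem}{\mathit{dem}}
\newcommand{\nds}{\mathrm{NDS}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\head}[1]{\vspace{6pt}\noindent\textbf{#1}}

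\title{Mean-variance optimization in discounted\\ Markov decision processes is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the trade-off between the expected value and the variance of the discounted reward $X$ in a finite Markov decision process (MDP).
For every rational discount factor $\lambda\in(0,1)$, a single MDP is constructed for which it is undecidable whether a scheduler can meet given bounds $\E(X)\geq m$ and $\Var(X)\leq v$.
The construction also shows that the threshold problems for the minimal, the maximal, and the demonic variance and for the variance-penalized expectation are undecidable, as is the question whether the non-determinism score is $0$.
In the MDPs used, an optimal scheduler has to play the digits of its own expected value, and this self-reference drives a universal Turing machine.

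Further, the threshold problem for the minimal expected squared deviation of $X$ from a given target is shown to be decidable if and only if $1/\lambda$ is an integer.
\end{abstract}

\section{Introduction}

When a system combines random events with non-deterministic choices, its expected reward says little about a single execution. The variance is the standard measure of how far executions scatter, and Markov decision processes (MDPs, see \cite{Puterman}) are the standard model of such systems. We ask whether optimal combinations of expected value and variance can be determined exactly for the \emph{discounted reward}
\[
X=\sum_{t\geq 0}\lambda^t r_t,
\]
the usual payoff in operations research and reinforcement learning. Here $r_t$ is the reward of step $t$ and $\lambda\in(0,1)$. The answer is negative for every rational $\lambda$.

\head{Mean-variance optimization.}
The study of the variance of $X$ goes back to Jaquette \cite{Jaquette} and Sobel \cite{Sobel}. The basic task is to find a scheduler with $\E(X)\geq m$ and $\Var(X)\leq v$. Common variants ask for the minimal variance $\Var^{\min}$ or for the maximum of $\E(X)-\kappa\Var(X)$, the variance-penalized expectation.

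Piribauer \cite{Demonic} takes the adversarial view. Besides the maximal variance $\Var^{\max}$, he considers the \emph{demonic variance} $\Var^{\dem}$. This is half the largest expected squared distance between the outcomes of two independent executions, each with its own scheduler. The \emph{non-determinism score} is $\nds=(\Var^{\dem}-\Var^{\max})/\Var^{\max}$. He shows that these quantities are computable and attained with finite memory for weighted reachability and non-negative accumulated rewards, and he proposes to investigate further payoffs.

The discounted reward is bounded and continuous. So optimal schedulers exist, and the extremal variances can be approximated by truncating the horizon. Nevertheless, optimal schedulers are complicated even in very small MDPs.

\begin{example}\label{ex:TM}
Let $\lambda\leq 1/25$ be rational. Consider an MDP with one non-absorbing state and two actions $a\in\{-1,+1\}$. Action $a$ has the following effect:
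\begin{itemize}
\item with probability $\lambda$, the reward is $a$ and the process continues;
\item with probability $(1-\lambda-\lambda^2)/2$, the reward is $a$ and the process stops;
\item with probability $(1-\lambda+\lambda^2)/2$, the reward is $-a$ and the process stops.
\end{itemize}
We will see that the only way to maximize $\E(X)-\frac12\Var(X)$ is to play
\[
+1,\ +1,\ -1,\ +1,\ -1,\ -1,\ +1,\ +1,\ \dots,
\]
where the $n$th action is $+1$ iff $n$ has an odd number of binary digits $1$. This is the Thue--Morse sequence. By a theorem of Mahler \cite{Mahler}, the resulting expected reward is transcendental.
\end{example}

\head{Self-reference.}
A scheduler that optimizes the variance also optimizes $\E((X-c)^2)$, where $c$ is its own expected value. In our MDPs, this forces it to play the $t$th digit of $c$ in base $1/\lambda$ at time $t$. The process is still running at time $t$ with probability $\lambda^t$. Hence, the action at time $t$ affects the expected value at scale $\lambda^{2t}$. So the scheduler reads digit $t$ of its expected value while the MDP writes digits $2t+1$ and $2t+2$. The digits behave like a queue, which suffices to simulate a Turing machine.

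To obtain a threshold problem, we also need to know the optimal value in case the machine runs forever. A priori, this value is an infinite series that depends on the whole computation. Here the self-reference is used a second time. The first $t$ digits determine the first $2t$ digits, so the series can be evaluated ahead of time. This allows us to cancel it by perturbations that are too small to change the optimal scheduler.

\head{Contributions.}
Let $\lambda\in(0,1)$ be any rational number. We prove the following.
\begin{itemize}
\item There is one fixed MDP for which it is undecidable, given $m,v\in\mathbb{Q}$, whether some scheduler achieves $\E(X)\geq m$ and $\Var(X)\leq v$.
\item It is undecidable to compare $\Var^{\min}$, $\Var^{\max}$, or $\Var^{\dem}$ with a rational number. The same holds for the maxima of $\E(X)-\kappa\Var(X)$ and $\E(X)-\kappa\sqrt{\Var(X)}$ for each fixed rational $\kappa>0$.
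\item It is undecidable whether $\nds=0$, and no algorithm finds the first action of a variance-minimal scheduler.
\item The threshold problem for the minimum of $\E((X-c)^2)$ with a given target $c$ is decidable if and only if $1/\lambda$ is an integer.
\end{itemize}

\head{Related work.}
Sobel \cite{Sobel} derived equations for the variance of $X$ under stationary schedulers and observed that the monotonicity needed for dynamic programming fails. Methods are known for minimizing the variance among expectation-optimal schedulers \cite{Jaquette} and among stationary schedulers with a prescribed expected value from every state \cite{Xia}. Other work replaces the variance of $X$ by a variance of the one-step rewards \cite{FKL,MMX} or searches for local optima \cite{PG}.

The published lower bounds that we know for variance objectives concern complexity rather than decidability. For a finite horizon, meeting bounds on mean and variance is NP-hard \cite{MT}. For non-negative accumulated rewards, the threshold problem for the variance-penalized expectation is EXPTIME-hard and in NEXPTIME \cite{PSB}. Several other problems on MDPs with one integer weight function are as hard as the Positivity problem for linear recurrence sequences \cite{PB}. Undecidability is classical under partial observation \cite{MHC}, whereas our MDPs are fully observable. The decidability of the target discounted-sum problem \cite{BHO} is reported as open in \cite{BGRRV}, and our results do not settle it.

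We use several known ideas. The passage from the variance to the squared deviation from a target is standard \cite{LiNg,PSB}, as is storing the remaining target in the state \cite{BR}. Words that generate themselves through a finite device appear in \cite{Cobham}, and their computational power is studied in \cite{EH}. The encoding of signed matrices by probabilistic automata goes back to Turakainen \cite{Turakainen}. Section~\ref{sec:target} uses saturation points as in \cite{PSB,Demonic} and numeration in a rational base as in \cite{AFS}. Integrality of $1/\lambda$ is also the dividing line for the determinization of discounted-sum automata \cite{BH}.

\section{Preliminaries}\label{sec:prelim}

\head{Markov decision processes.}
An MDP $\cM$ has finitely many states and actions, an initial state $\sinit$, rational transition probabilities $P(s,\alpha,t)$, and rational rewards $\rew(s,\alpha,t)$. Absorbing states yield reward $0$. Schedulers may randomize and depend on the whole history. For a scheduler $\sched$, we write
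\[
e_1(\sched)=\E^{\sched}(X),\qquad e_2(\sched)=\E^{\sched}(X^2),\qquad \Var^{\sched}=e_2(\sched)-e_1(\sched)^2 .
\]
The extremal values of $\Var^{\sched}$ are $\Var^{\min}_{\cM}$ and $\Var^{\max}_{\cM}$. The demonic variance $\Var^{\dem}_{\cM}$ is the supremum over all pairs of schedulers of
\begin{equation}\label{eq:dem}
\Var^{\sched,\tsched}=\tfrac12\big(e_2(\sched)+e_2(\tsched)\big)-e_1(\sched)\,e_1(\tsched).
\end{equation}

Rewards can be moved to states, as in \cite{Demonic}, by storing the last transition in the state and dividing its reward by $\lambda$. An affine change of all rewards, including those of absorbing states, changes $X$ affinely. So the results on the three extremal variances, the $\nds$, and mean-variance bounds also hold for state rewards in $\mathbb{N}$.

\head{Quadratic objectives.}
We use two facts from \cite[Sections 2 and 3.2]{Demonic}. First, any convex combination of the path measures of two schedulers is the path measure of a scheduler. Second, the schedulers form a compact space on which the expected value of a bounded continuous function of paths, such as $X$ or $X^2$, is continuous. Hence, the pairs $(e_1(\sched),e_2(\sched))$ form a compact convex set, and all optima below are attained.

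For real numbers $b$ and $k$, define the objective
\[
\Psi_{b,k}=e_2-b\,e_1^2-2k\,e_1 .
\]
In particular, $\Psi_{1,0}$ is the variance. Given a direction $\opt\in\{\min,\max\}$, we call a scheduler \emph{$c$-optimal} if it optimizes $e_2-2c\,e_1$, or equivalently $\E((X-c)^2)$, in this direction. The following lemma is proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:linear}
If $\sched$ optimizes $\Psi_{b,k}$, then $\sched$ is $c$-optimal for $c=b\,e_1(\sched)+k$.
\end{lemma}

\head{Three gadgets.}
\emph{Stopping.} An action can end the process with a reward of any rational mean $m$ and any rational variance $v\geq0$. For an integer $K\geq 1$ with $K^2\geq v$, it pays $m+K$ and $m-K$ with probability $v/(2K^2)$ each and pays $m$ otherwise. The three outcomes lead to three absorbing states.

\emph{Slowing down.} Insert $L-1$ deterministic steps without reward after each transition. The new MDP has the same distributions of $X$ for the discount factor $\lambda$ as the old one has for $\lambda^L$. So our constructions may assume that $\lambda$ is as small as needed.

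\emph{Tracking.} For an integer $K\geq1/\lambda$, the \emph{tracker of range $K$} is a single state with one deterministic loop for each reward in $\{-K,\dots,K\}$. For every real $c\in[-K,K]$, some scheduler achieves $X=c$ surely. It collects an integer $r$ nearest to $c$ and continues with the target $(c-r)/\lambda\in[-K,K]$.

\section{Schedulers that read their own expected value}\label{sec:read}

In this section, we construct MDPs in which the optimal scheduler plays a prescribed infinite word. The proofs are in Appendix~\ref{app:read}.

Fix a rational $b\neq0$ and a direction $\opt$. Put $\eta=\sgn(b)$ if $\opt=\min$ and $\eta=-\sgn(b)$ if $\opt=\max$. Let $D\geq1$, and let $\Gamma\subseteq\{-D,\dots,D\}$ be a non-empty set of \emph{digits} that is closed under negation.

\begin{assumption}\label{ass:small}
We have $\lambda\leq 1/(25D^2)$. In particular, $D\lambda/(1-\lambda)\leq 1/24$.
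\end{assumption}

\subsection{Digit MDPs}

A \emph{transducer} consists of a finite set $Q$, an initial state $q_0$, and functions $\delta\colon Q\times\Gamma\to Q$ and $\tau\colon Q\times\Gamma\to\Gamma$. For a word $a=a_0a_1\ldots\in\Gamma^\omega$, let $q_{t+1}=\delta(q_t,a_t)$ and $\tau_t=\tau(q_t,a_t)$. We define the word
\[
T(a)=(0,\ \eta a_0,\ \tau_0,\ \eta a_1,\ \tau_1,\ \dots).
\]
So position $2t+1$ echoes the digit $a_t$, and position $2t+2$ holds the output of the transducer. We further write
\[
\val(a)=\sum_{t\geq0}\lambda^ta_t,\qquad x_t=\sum_{i<t}\lambda^ia_i,\qquad \mu_t=\lambda\eta a_t+\lambda^2\tau_t .
\]
Then $\val(T(a))=\sum_t\lambda^{2t}\mu_t$.

An \emph{observer} is a finite probabilistic automaton over $\Gamma$ with states $Z$, an initial state $z_0$, and rational probabilities, together with a rational-valued function
\[
\nu\colon Q\times Z\times\Gamma\to[-\lambda^2,\lambda^2].
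\]
A transducer and an observer define a \emph{digit MDP}. Its non-absorbing states are $Q\times Z$, it starts in $(q_0,z_0)$, and its actions are the digits. Suppose digit $d$ is chosen in state $(q,z)$. With probability $\lambda$, the reward is $d$ and both automata read $d$. With probability $1-\lambda$, the process stops. The stopping reward is chosen such that the reward $r$ of the whole step satisfies
\begin{equation}\label{eq:step}
\E(r)=\frac{\lambda\eta d+\lambda^2\tau(q,d)}{b},\qquad
\E(r^2)=C+\frac{\lambda\eta d^2+\nu(q,z,d)}{b}.
\end{equation}
The required variance of the stopping reward is non-negative iff
\begin{equation}\label{eq:feasible}
\E(r^2)\geq\lambda d^2+\frac{(\E(r)-\lambda d)^2}{1-\lambda}.
\end{equation}
We fix a rational constant $C$ for which this holds in all states and for all digits.

Given a scheduler, let $\hE$ denote the expectation in the process in which the scheduler and the two automata act as before, but stopping never occurs. This process produces a random word $a\in\Gamma^\omega$ and values $\nu_t=\nu(q_t,z_t,a_t)$. The scheduler \emph{plays} a finite or infinite word $w$ if $a$ almost surely begins with $w$.

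\begin{lemma}\label{lem:moments}
Every scheduler of a digit MDP satisfies $b\,e_1=\hE\,\val(T(a))$ and
\[
b\,e_2=\frac{bC}{1-\lambda^3}+\hE\sum_{t\geq0}\Big(\lambda^{3t}(\lambda\eta a_t^2+\nu_t)+2\lambda^{2t}\mu_tx_t\Big).
\]
\end{lemma}

\subsection{Optimal schedulers}

The terms containing $\eta$ in (\ref{eq:step}) make it optimal to follow the digits of the target. The contributions of $\tau$ and $\nu$ are smaller by a factor of order $\lambda$. In particular, the scheduler gains nothing from seeing the state of the observer.

\begin{lemma}\label{lem:greedy}
Let $w_0,\dots,w_n\in\Gamma$ and $|c-\sum_{i\leq n}\lambda^iw_i|\leq\lambda^n/4$. If a $c$-optimal scheduler plays $w_0\dots w_{n-1}$, then it plays $w_0\dots w_n$.
\end{lemma}

We state the next result for pairs of schedulers so that it also covers the demonic variance.

\begin{theorem}\label{thm:self}
Let $w\in\Gamma^\omega$ and $k=\val(w)-\val(T(w))$. Suppose that $\sched$ is $(b\,e_1(\tsched)+k)$-optimal and that $\tsched$ is $(b\,e_1(\sched)+k)$-optimal. Then both schedulers play $w$. In particular, every scheduler that optimizes $\Psi_{b,k}$ plays $w$.
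\end{theorem}

Example~\ref{ex:TM} is the case $\Gamma=\{-1,1\}$, $b=1$, $\opt=\min$, $\tau(q,d)=-d$, $\nu=0$, and $C=1-\lambda$. The word displayed there satisfies $w_0=1$, $w_{2t+1}=w_t$, and $w_{2t+2}=-w_t$. So it differs from $T(w)$ only at position $0$, and $k=1$. Finally, $\Psi_{1,1}=\Var(X)-2\E(X)$.

\section{Mean-variance objectives}\label{sec:main}

We now let the transducer simulate a Turing machine and use the observer to control the optimal value. The proofs are in Appendix~\ref{app:main}.

\head{Main result.}
\textit{For every rational $\lambda\in(0,1)$, there is an MDP for which it is undecidable whether given bounds on the expected value and the variance can be met.}

\textit{Further, comparing the minimal, maximal, or demonic variance of a given MDP with a given rational number is undecidable.}

\head{Simulation of a Turing machine.}
Fix a deterministic Turing machine $\cU$ with a single one-sided tape such that no decidable set contains all accepted inputs and no rejected input. A universal machine has this property. It follows that acceptance, rejection, and halting are all undecidable for $\cU$.

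The map $T$ sends the positions in $[2^j-1,2^{j+1}-1)$ to those in $[2^{j+1}-1,2^{j+2}-1)$. We store one configuration of $\cU$ in each such block and begin each block with the digit $0$.

\begin{lemma}\label{lem:simulation}
There are a number $D$, a transducer over $\Gamma=\{-D,\dots,D\}$ for which $\delta(q,0)$ and $\tau(q,0)$ do not depend on $q$, and a function $\chi\colon Q\times\Gamma\to\{-1,0,1\}$ with the following property. From an input $u$ of $\cU$, one can compute a number $j_0$ and a program for a word $w\in\Gamma^\omega$ such that
\begin{enumerate}
\item $w_0=1$, and $w$ agrees with $T(w)$ from position $n_0=2^{j_0+1}-1$ on;
\item $w_t=0$ iff $t=2^j-1$ for some $j\geq j_0$;
\item $\sum_t\lambda^{3t}\chi(q_t,w_t)$ is positive if $\cU$ accepts $u$, negative if $\cU$ rejects $u$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

The number $D$ depends only on $\cU$. By slowing down, we may therefore work under Assumption~\ref{ass:small} for the rest of this section. By the first item, $k=\val(w)-\val(T(w))$ is a rational number computable from $u$, and $|k-1|\leq1/12$.

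\head{Cancellation of the unknown terms.}
A \emph{series} is a function on $\Gamma^\omega$ given in the form
\[
f(a)=\sum_{t\geq0}\iota\,A_{a_0}\cdots A_{a_{t-1}}\,o_{a_t}
\]
by a row vector $\iota$, square matrices $A_d$, and column vectors $o_d$, all rational. Its \emph{rate} is the largest absolute row sum of the matrices $A_d$, which we require to be below $1$. Its \emph{amplitude} is $\|\iota\|_1\cdot\max_d\|o_d\|_\infty$.

By Lemma~\ref{lem:moments}, the observer enters the objective with weight $\lambda^{3t}$ at time $t$. So it can only contribute series of rate at most $\lambda^3$. The terms to be cancelled form a series whose rate is of order $\lambda^2$. Composition with $T$ closes this gap.

\begin{lemma}\label{lem:speedup}
Let $f$ be a series of rate $\gamma\leq1/4$ and amplitude $\alpha$. Then $f\circ T$ is the sum of a rational constant and a series of rate at most $\gamma^2$ and amplitude at most $\alpha/2$.
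\end{lemma}

The words $w$ and $T(w)$ differ only in a finite prefix. We apply the lemma to a series that forgets everything before the second-to-last digit $0$. Replacing $w$ by $T(w)$ then changes only finitely many of its terms.

\begin{lemma}\label{lem:cancel}
There is a series $g$ of rate at most $\lambda^3$ and amplitude at most $\lambda^2/2$ with the following property. From an input $u$, one can compute $\rho\in\mathbb{Q}$ such that, for every observer, the scheduler playing $w$ satisfies
\[
b\,\Psi_{b,k}=\frac{bC}{1-\lambda^3}+\rho+g(w)+\hE\sum_{t\geq0}\lambda^{3t}\nu_t .
\]
\end{lemma}

We choose an observer that subtracts $g$ and adds a small multiple of $\chi$. This observer does not depend on $u$.

\begin{theorem}\label{thm:core}
For every rational $b\neq0$ and each direction $\opt$, there are a digit MDP $\cM$ and an algorithm that maps each input $u$ of $\cU$ to rationals $k$ and $\vartheta$ such that
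\[
\opt_{\sched}\,\Psi_{b,k}(\sched)\quad
\begin{cases}
>\vartheta & \text{if $\cU$ accepts $u$,}\\
<\vartheta & \text{if $\cU$ rejects $u$,}\\
=\vartheta & \text{if $\cU$ does not halt on $u$.}
\end{cases}
\]
\end{theorem}

\head{Undecidability results.}
Let a fair coin choose between $\cM$ and a tracker. Under a constraint on the overall expected value, the tracker has to compensate for the expected value achieved in $\cM$. The variance then becomes an objective with $b=-1$.

\begin{theorem}\label{thm:frontier}
For every rational $\lambda\in(0,1)$, there is an MDP for which the following problem is undecidable: given $m,v\in\mathbb{Q}$, is there a scheduler with $\E(X)\geq m$ and $\Var(X)\leq v$? The same holds with $\E(X)=m$ in place of $\E(X)\geq m$.
\end{theorem}

For objectives without a free parameter, we move $k$ into the first step of the MDP.

\begin{theorem}\label{thm:threshold}
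Fix rationals $\lambda\in(0,1)$ and $\kappa>0$ and a relation ${\bowtie}\in\{<,\leq,=,\geq,>\}$. For each of the quantities
\[
\Var^{\min},\qquad \Var^{\max},\qquad \Var^{\dem},\qquad
\max_{\sched}\big(\E^{\sched}(X)-\kappa\Var^{\sched}\big),\qquad
\max_{\sched}\big(\E^{\sched}(X)-\kappa\sqrt{\Var^{\sched}}\big),
\]
it is undecidable whether its value in a given MDP stands in relation $\bowtie$ to a given rational number.
\end{theorem}

Two questions that involve no threshold are undecidable as well.

\begin{corollary}\label{cor:qualitative}
Fix a rational $\lambda\in(0,1)$.
\begin{enumerate}
\item It is undecidable whether a given MDP has $\nds=0$.
\item No algorithm returns, for every MDP, an action that some variance-minimal scheduler chooses with positive probability in its first step.
\end{enumerate}
\end{corollary}

\section{Squared deviation from a given target}\label{sec:target}

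A common approach to mean-variance problems fixes a target $c$ and minimizes $\E((X-c)^2)$. This is an expected utility, so the self-reference disappears. Whether the problem becomes decidable depends on the arithmetic of $\lambda$. The proofs are in Appendix~\ref{app:target}.

\head{Main result.}
\textit{Let $\lambda\in(0,1)$ be rational. Consider the problem whether $\min_{\sched}\E^{\sched}((X-c)^2)<\vartheta$ for a given MDP and given $c,\vartheta\in\mathbb{Q}$. This problem is decidable if and only if $1/\lambda$ is an integer.}
\vspace{6pt}

In this section, we drop Assumption~\ref{ass:small}. Let $F(s,c)$ be the minimum of $\E((X-c)^2)$ when starting in state $s$. Conditioning on the first transition gives
\begin{equation}\label{eq:bellman}
F(s,c)=\min_{\alpha}\ \sum_tP(s,\alpha,t)\cdot\lambda^2\,F\Big(t,\frac{c-\rew(s,\alpha,t)}{\lambda}\Big).
\end{equation}

\head{Integer bases.}
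If $1/\lambda$ is an integer, the targets arising in (\ref{eq:bellman}) have bounded denominators. For targets of large absolute value, $F$ is an explicit quadratic function. This leaves finitely many unknowns.

\begin{proposition}\label{prop:integer}
If $1/\lambda\in\mathbb{N}$, then $F(s,c)$ is rational and computable from the MDP, $s$, and $c\in\mathbb{Q}$.
\end{proposition}

\head{Non-integer bases.}
Otherwise, a fixed finite set of rewards steers the target into any open interval.

\begin{lemma}\label{lem:dense}
Let $1/\lambda=p/q$ in lowest terms with $q\geq2$. The numbers $\sum_{j=0}^nd_j\lambda^{-j}$ with $n\in\mathbb{N}$ and integers $|d_j|\leq p^2$ are dense in $\mathbb{R}$.
\end{lemma}

We construct a gadget in which this steering is free of cost. A scheduler can then pick its own target before it enters a given MDP. As $\Var(X)=\min_c\E((X-c)^2)$, it faces the problem of minimizing the variance.

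\begin{proposition}\label{prop:noninteger}
Let $1/\lambda\notin\mathbb{N}$. From an MDP $\cM$ and a rational $\theta>0$, one can compute an MDP $\cN$ such that $\Var^{\min}_{\cM}<\theta$ iff $\min_{\sched}\E^{\sched}_{\cN}(X^2)<\lambda^2\theta/2$.
\end{proposition}

The two propositions and Theorem~\ref{thm:threshold} prove the main result of this section.

\section{Conclusion}

We showed that exact mean-variance optimization of the discounted reward is undecidable for every rational discount factor, even in one fixed MDP. The maximal variance, the demonic variance, and the non-determinism score have undecidable threshold problems too. This separates discounted rewards from weighted reachability and non-negative accumulated rewards, for which these three quantities are computable \cite{Demonic}. Our results concern exact comparisons and do not preclude approximation.

We leave three questions open. The first is whether $\Var^{\min}=0$ is decidable. This problem contains the target discounted-sum problem, and our construction needs positive variance. The second is whether the \emph{maximum} of $\E((X-c)^2)$ can be compared with a threshold when $1/\lambda$ is not an integer. The third is how many states are needed for undecidability. Our MDP is large, while Example~\ref{ex:TM} exhibits aperiodic optimal behavior with a single decision state.

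\appendix

\section{Omitted proofs of Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $\tsched$ be any scheduler, and mix $\tsched$ and $\sched$ with weights $p$ and $1-p$. The moments of the mixture are affine in $p$. So the derivative of $\Psi_{b,k}$ at $p=0$ is
\[
\big(e_2(\tsched)-2c\,e_1(\tsched)\big)-\big(e_2(\sched)-2c\,e_1(\sched)\big).
\]
By optimality of $\sched$, it is non-negative if $\opt=\min$ and non-positive if $\opt=\max$.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:read}}\label{app:read}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
We have
\[
X=\sum_t\lambda^tr_t,\qquad X^2=\sum_t\Big(\lambda^{2t}r_t^2+2\lambda^tr_t\sum_{i<t}\lambda^ir_i\Big).
\]
If the process has stopped before step $t$, then $r_t=0$. A history of $t$ steps without stopping has $\lambda^t$ times the probability that it has under $\hE$. Along such a history, $\sum_{i<t}\lambda^ir_i=x_t$. Given this history and the digit $a_t$, the moments of $r_t$ are those in (\ref{eq:step}). Hence,
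\[
e_1=\hE\sum_t\lambda^{2t}\frac{\mu_t}{b},\qquad
e_2=\hE\sum_t\Big(\lambda^{3t}\Big(C+\frac{\lambda\eta a_t^2+\nu_t}{b}\Big)+2\lambda^{2t}\frac{\mu_t}{b}\,x_t\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $c_t=(c-x_t)/\lambda^t$. By Lemma~\ref{lem:moments},
\[
e_2-2c\,e_1=\frac{C}{1-\lambda^3}+\frac{\lambda\eta}{b}\,\hE\sum_t\lambda^{3t}\ell_t,
\qquad\text{where}\quad
\ell_t=a_t^2-2a_tc_t-2\lambda\eta\tau_tc_t+\frac{\eta\nu_t}{\lambda}.
\]
By the choice of $\eta$, a scheduler is $c$-optimal iff it minimizes the expected cost $\hE\sum_t\lambda^{3t}\ell_t$.

Consider any run whose first $n$ digits are $w_0\dots w_{n-1}$. Then $|c_n-w_n|\leq1/4$. So $|c_n|\leq5D/4$, and the last two summands of $\ell_n$ contribute at most $5D^2\lambda$ in absolute value. For $j\geq1$, we have
\[
|c_{n+j}|\leq\lambda^{-j}\Big(|c_n|+\frac{D}{1-\lambda}\Big)\leq3D\lambda^{-j}
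\qquad\text{and hence}\qquad |\ell_{n+j}|\leq8D^2\lambda^{-j}.
\]
As $8D^2\lambda^2/(1-\lambda^2)\leq D^2\lambda$, we obtain
\[
\Big|\sum_{j\geq0}\lambda^{3j}\ell_{n+j}-\big((a_n-c_n)^2-c_n^2\big)\Big|\leq6D^2\lambda\leq\frac{6}{25}.
\]
The term $(a_n-c_n)^2$ is at most $1/16$ if $a_n=w_n$ and at least $9/16$ otherwise. The difference $1/2$ exceeds $12/25$. So every continuation that starts with $w_n$ is cheaper, by a fixed positive amount, than every continuation that starts with another digit.

Suppose the scheduler chooses another digit with positive probability after some history of $n$ steps that has positive probability. Moving this probability to $w_n$ strictly lowers the expected cost. This contradicts $c$-optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
We show by induction on $n$ that both schedulers play $w_0\dots w_{n-1}$. This is trivial for $n=0$. Assume that it holds for $n$. By Lemma~\ref{lem:moments}, the target of $\sched$ is
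\[
c=b\,e_1(\tsched)+k=\val(w)+\hE^{\tsched}\big(\val(T(a))-\val(T(w))\big).
\]
Under $\tsched$, the words $T(a)$ and $T(w)$ almost surely agree at the positions $0,\dots,2n$, and so at the positions $0,\dots,n$. Therefore,
\[
\Big|c-\sum_{i\leq n}\lambda^iw_i\Big|\leq\frac{3D\lambda^{n+1}}{1-\lambda}\leq\frac{\lambda^n}{8}.
\]
By Lemma~\ref{lem:greedy}, $\sched$ plays $w_0\dots w_n$. By symmetry, so does $\tsched$. The last claim follows from Lemma~\ref{lem:linear} with $\tsched=\sched$.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
We write a configuration of $\cU$ as $\sigma_1\dots\sigma_n\,\#\,\#$. Each $\sigma_i$ is the content of a tape cell, and the cell under the head also carries the state. Its successor is written as $\sigma_1'\dots\sigma_{n+1}'\,\#\,\#$, with one more cell. After halting, the state and the tape no longer change.

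The letter $\sigma_i'$ depends only on cell $i$ and its neighbors. So a finite automaton can compute the successor from left to right while emitting at most two letters per letter read. It emits nothing on $\sigma_1$, it emits $\sigma_{i-1}'$ on $\sigma_i$ for $i>1$, it emits $\sigma_n'\sigma_{n+1}'$ on the first $\#$, and it emits $\#\#$ on the second. We encode the letters by distinct digits in $\{2,\dots,D\}$ and use the digit $1$ as padding.

A \emph{block} is a word of even length that starts with $0$, contains no other $0$, and ends with $1$. Its \emph{content} is the sequence of its 2nd, 4th, 6th, \dots\ digits with all padding removed.

On reading $0$, the transducer resets its state and outputs $1$. At the 2nd, 4th, \dots\ position of a block, it passes the current digit to the automaton above, unless the digit is padding. It extends the emitted letters with padding to exactly two digits. It outputs the first of them immediately and the second in the next step, whose input digit it ignores unless that digit is $0$. On inputs not of the intended form, it outputs $1$. In particular, it never outputs $0$.

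A block ends with padding, so no emitted letter is lost at the next reset, and the last output within the block is $1$. Further, the echo $\eta d$ is $0$ iff $d=0$. Suppose now that a word has a block at the positions $[2^j-1,2^{j+1}-1)$ whose content is a configuration. Then its image under $T$ has a block at the positions $[2^{j+1}-1,2^{j+2}-1)$ whose content is the successor configuration.

Given $u$, choose $j_0$ such that $2^{j_0-1}$ exceeds the length of the initial configuration. Let $w$ begin with $2^{j_0}-1$ digits $1$, followed by a block of length $2^{j_0}$ whose content is this configuration. For $i\geq n_0$, put $w_i=T(w)_i$. This is a valid recursion because $T(w)_i$ depends only on digits of $w$ at positions below $i$. Item 1 holds by definition, and item 2 follows by induction over the blocks.

Let $\chi$ be $1$ when the transducer passes on a cell carrying the accepting state, $-1$ when it passes on a cell carrying the rejecting state, and $0$ otherwise. The blocks of $w$ contain exactly the configurations of $\cU$ on $u$, which gives item 3.
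\end{proof}

In the next two proofs, the matrices and column vectors of a series may also depend on the state $q_t$ of the transducer. This is no extension. If $I$ is the index set, we pass to the index set $Q\times I$ and place the matrix for $(q,d)$ in the block $(q,\delta(q,d))$ of $A_d$. The vector $\iota$ is placed in the block $q_0$. Rate and amplitude are preserved.

\begin{proof}[Proof of Lemma~\ref{lem:speedup}]
We group the terms of $f(T(a))$ at the positions $2t+1$ and $2t+2$:
\[
f(T(a))=\iota\,o_0+\sum_{t\geq0}(\iota A_0)\,(A_{\eta a_0}A_{\tau_0})\cdots(A_{\eta a_{t-1}}A_{\tau_{t-1}})\,\big(o_{\eta a_t}+A_{\eta a_t}o_{\tau_t}\big).
\]
The sum is a series of rate at most $\gamma^2$. Its amplitude is at most $\gamma(1+\gamma)\alpha\leq\alpha/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
\emph{Step 1: the value of the objective.}
Along the word $w$, put $y_t=k+\sum_{i<t}\lambda^{2i}\mu_i$. Then $y_0=k$, and $y_t$ converges to $b\,e_1+k$. Hence,
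\[
b\,(b\,e_1^2+2k\,e_1)=\sum_t(y_{t+1}^2-y_t^2)=\sum_t\lambda^{2t}\mu_t\,(2y_t+\lambda^{2t}\mu_t).
\]
Together with Lemma~\ref{lem:moments}, this yields
\[
b\,\Psi_{b,k}=\frac{bC}{1-\lambda^3}+J+\hE\sum_t\lambda^{3t}\nu_t,
\qquad
J=\sum_t\Big(\eta\lambda^{3t+1}w_t^2-2\lambda^{2t}\mu_t(y_t-x_t)-\lambda^{4t}\mu_t^2\Big).
\]
It remains to find $g$ such that $J-g(w)$ is a rational number computable from $u$. We have $k=\sum_{i<n_0}\lambda^i(w_i-T(w)_i)$ and $y_t=k+\sum_{i\leq2t}\lambda^iT(w)_i$. Therefore,
\begin{equation}\label{eq:window}
y_t-x_t=\sum_{i=t}^{2t}\lambda^iw_i\qquad\text{for all }t>n_0 .
\end{equation}

\emph{Step 2: a series that does not depend on $u$.}
For an arbitrary word $a$, define $W_0=S_0=0$ and
\[
(W_{t+1},S_{t+1})=
\begin{cases}
(W_t+\lambda^{2t}\mu_t-\lambda^ta_t,\ \ S_t+\lambda^{2t}\mu_t)&\text{if }a_t\neq0,\\
(S_t+\lambda^{2t}\mu_t,\ \ \lambda^{2t}\mu_t)&\text{if }a_t=0.
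\end{cases}
\]
If $t_1<t_2$ are the last two positions before $t$ that hold the digit $0$, then
\begin{equation}\label{eq:W}
W_t=\sum_{i=t_1}^{t-1}\lambda^{2i}\mu_i-\sum_{i=t_2}^{t-1}\lambda^ia_i .
\end{equation}
Let
\[
f(a)=\sum_t\Big(\eta\lambda^{3t+1}a_t^2-2\lambda^{2t}\mu_tW_t-\lambda^{4t}\mu_t^2\Big).
\]
To see that $f$ is a series, consider the row vector $(\lambda^{2t}W_t,\ \lambda^{2t}S_t,\ \lambda^{3t},\ \lambda^{4t})$. It starts at $(0,0,1,1)$. In step $t$, it is multiplied by
\[
\lambda^2\begin{pmatrix}1&0&0&0\\0&1&0&0\\-a_t&0&\lambda&0\\\mu_t&\mu_t&0&\lambda^2\end{pmatrix}\text{ if }a_t\neq0,
\qquad
\lambda^2\begin{pmatrix}0&0&0&0\\1&0&0&0\\0&0&\lambda&0\\\mu_t&\mu_t&0&\lambda^2\end{pmatrix}\text{ if }a_t=0.
\]
The $t$th term of $f$ is the product of this vector with the column $(-2\mu_t,\,0,\,\eta\lambda a_t^2,\,-\mu_t^2)^{\top}$. All these coefficients depend only on $(q_t,a_t)$. As $|\mu_t|\leq1/24$, the rate is at most $2D\lambda^2$.

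Now let $a=w$ and $t>n_0$. By Lemma~\ref{lem:simulation}, we have $t_2=2t_1+1\geq n_0$. So the first sum in (\ref{eq:W}) equals $\sum_{i=t_2}^{2t}\lambda^iT(w)_i=\sum_{i=t_2}^{2t}\lambda^iw_i$. By (\ref{eq:window}), $W_t=y_t-x_t$. Thus, $J$ and $f(w)$ differ only in the terms with $t\leq n_0$, and $J-f(w)$ is a computable rational number.

\emph{Step 3: acceleration.}
We have $(2D\lambda^2)^2\leq\lambda^3$. By repeated use of Lemma~\ref{lem:speedup}, there is a number $j$ such that $f\circ T^j$ is the sum of a rational constant and a series $g$ with the required rate and amplitude. Neither $j$ nor $g$ depends on $u$.

Suppose that a word $a$ agrees with $w$ from a known position on. The digit $0$ resets the transducer, and the positions of this digit in $w$ are known and unbounded. So the outputs on $a$ and on $w$ agree from the next such position on. This has two consequences. First, $T(a)$ agrees with $T(w)$, and hence with $w$, from a computable position on. Second, by (\ref{eq:W}), the terms of $f(a)$ and $f(w)$ agree from a computable index on.

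By the first consequence and induction, the computable word $T^j(w)$ agrees with $w$ from a computable position on. By the second, $f(w)-f(T^j(w))$ is a computable rational number. So the same is true for $\rho=J-g(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let the series $g$ of Lemma~\ref{lem:cancel} be given by $\iota$, $A_d$, and $o_d$ over an index set $I$. After rescaling, $\|\iota\|_1\leq1$ and $\|o_d\|_\infty\leq\lambda^2/2$. We add a new index $i_0$ whose row in $A_d$ is $\iota A_d$ and whose entry in $o_d$ is $\iota\,o_d$. So we may assume that $\iota$ is the unit vector at $i_0$.

The observer has the states $I\times\{-1,1\}$ and a sink, and it starts in $(i_0,1)$. On digit $d$, it moves from $(i,\xi)$ to $(i',\xi\cdot\sgn A_d(i,i'))$ with probability $|A_d(i,i')|/\lambda^3$. With the remaining probability, it moves to the sink. We put
\[
\nu(q,(i,\xi),d)=-\xi\,o_d(i)+\sgn(b)\,\frac{\lambda^2}{2}\,\chi(q,d)
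\]
and omit the first summand in the sink. Then $|\nu|\leq\lambda^2$. Let $\cM$ be the resulting digit MDP.

Given $u$, let $w$ be the word of Lemma~\ref{lem:simulation} and $k=\val(w)-\val(T(w))$. By Theorem~\ref{thm:self}, the optimum of $\Psi_{b,k}$ is attained by playing $w$. After $t$ digits of $w$, the probability of $(i,1)$ minus the probability of $(i,-1)$ is the $i$th entry of $\lambda^{-3t}\iota A_{w_0}\cdots A_{w_{t-1}}$, by induction on $t$. So the first summand of $\nu$ contributes exactly $-g(w)$ in Lemma~\ref{lem:cancel}. With $\vartheta=C/(1-\lambda^3)+\rho/b$, we obtain
\begin{equation}\label{eq:value}
\opt_{\sched}\,\Psi_{b,k}(\sched)=\vartheta+\frac{\lambda^2}{2|b|}\sum_t\lambda^{3t}\chi(q_t,w_t).
\end{equation}
Item 3 of Lemma~\ref{lem:simulation} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
Take $\cM$ from Theorem~\ref{thm:core} for $b=-1$ and $\opt=\min$. The new MDP first tosses a fair coin without reward and then enters $\cM$ or a tracker of range $\lceil1/\lambda\rceil$. We divide all rewards by $\lambda$ to make up for the extra step. Given $u$, compute $k$ and $\vartheta$, and put $m=k/2$ and $v=\vartheta/2+m^2$.

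Consider a scheduler with overall expected value $m'\geq m$, and let $e_1,e_2$ be the moments it achieves inside $\cM$. By Lemma~\ref{lem:moments}, $|e_1|\leq1/24<m$. The two conditional expected values after the coin toss are $e_1$ and $2m'-e_1$. By the law of total variance,
\[
\Var(X)\geq\tfrac12(e_2-e_1^2)+(m'-e_1)^2\geq\tfrac12(e_2-e_1^2)+(m-e_1)^2=\tfrac12\Psi_{-1,k}+m^2 .
\]
Conversely, combine any scheduler for $\cM$ with the scheduler that surely achieves $2m-e_1\in[0,2]$ in the tracker. Then $m'=m$, and both inequalities are equalities.

So, in both versions of the problem, the bounds can be met iff $\min_{\sched}\Psi_{-1,k}(\sched)\leq\vartheta$. This is the case iff $\cU$ does not accept $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\cM$, $k$, and $\vartheta$ be as in Theorem~\ref{thm:core}. For each quantity, we construct an MDP and a threshold such that the three outcomes of the comparison correspond to acceptance, rejection, and non-termination, in some order. This covers all five relations.

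For rationals $h_1$ and $h_2$, let $\cM[h_1,h_2]$ start in a fresh copy of the initial state of $\cM$. In this copy, the two right-hand sides of (\ref{eq:step}) are increased by $h_1$ and $h_2$, respectively. By (\ref{eq:feasible}), this MDP exists whenever
\begin{equation}\label{eq:shift}
h_2\geq\frac{(|h_1|+K)^2}{1-\lambda},
\end{equation}
where $K$ bounds $|\E(r)-\lambda d|$ in $\cM$. Only the stopping rewards of the first step have changed. So the proof of Lemma~\ref{lem:moments} shows that the moments $(e_1,e_2)$ of each scheduler become $(e_1+h_1,e_2+h_2)$. For a rational $k_0$ and $h_1=(k-k_0)/b$, expanding gives
\begin{equation}\label{eq:shifted}
\big(\Psi_{b,k_0}\text{ in }\cM[h_1,h_2]\big)=\big(\Psi_{b,k}\text{ in }\cM\big)+h_2-\frac{k^2-k_0^2}{b}.
\end{equation}

\emph{Minimal and maximal variance.} Use (\ref{eq:shifted}) with $b=1$, $k_0=0$, and the respective direction. The threshold is $\vartheta'=\vartheta+h_2-k^2$.

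\emph{Variance-penalized expectation.} Use $b=1$, $k_0=1/(2\kappa)$, and $\opt=\min$. Then $\E(X)-\kappa\Var(X)=-\kappa\Psi_{1,k_0}$.

\emph{Demonic variance.} Take the MDP $\cM[k,h_2]$ used for the maximal variance, and let $\sched$ and $\tsched$ attain its demonic variance. Let $e_1,e_2$ denote moments in $\cM$. By (\ref{eq:dem}), $\sched$ maximizes $e_2-2(e_1(\tsched)+k)\,e_1$, and the same holds with the roles exchanged. By Theorem~\ref{thm:self}, both schedulers play $w$. Hence, the demonic variance equals the maximal variance.

\emph{Penalizing the standard deviation.} By slowing down, we may assume $(1+\kappa^2)(1-\lambda)>1$. Use $b=1+\kappa^{-2}$ and $\opt=\min$. For a rational $\theta$, put
\[
k_0=-\frac{\theta}{\kappa^2},\qquad
h_1=\frac{k-k_0}{b}=\frac{\theta}{1+\kappa^2}+\frac kb,\qquad
h_2=\frac{\theta^2}{1+\kappa^2}+\frac{k^2}{b}-\vartheta .
\]
For all sufficiently negative $\theta$, condition (\ref{eq:shift}) holds, and $h_1-\theta>1$. We search for such a $\theta$. Then every scheduler of $\cM[h_1,h_2]$ has $\E(X)>\theta$. So $\E(X)-\kappa\sqrt{\Var(X)}-\theta$ has the same sign as
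\[
\frac{(\E(X)-\theta)^2}{\kappa^2}-\Var(X)=\frac{\theta^2}{\kappa^2}-\big(\Psi_{b,k_0}\text{ in }\cM[h_1,h_2]\big)=\vartheta-\big(\Psi_{b,k}\text{ in }\cM\big).
\]
As the optima are attained, $\theta$ is a suitable threshold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qualitative}]
(1) Let $\cM'=\cM[k,h_2]$ and $\vartheta'$ be as for the maximal variance in the previous proof. Let $H$ be the maximum of $\E(X^2)$ in $\cM'$. By Lemma~\ref{lem:greedy} with $c=0$, it is attained by always playing the digit $0$. So $H$ is a rational number that can be computed by solving a system of linear equations.

The scheduler playing $w$ has expected value $\val(w)\geq23/24$ in $\cM'$. By (\ref{eq:value}), its variance is at least $\vartheta'-\lambda^2$. Hence, $H>\vartheta'$. Increasing $h_2$ increases $H$ and $\vartheta'$ by the same amount. So we can ensure that $v=2\vartheta'-H$ satisfies $0\leq v<\vartheta'$.

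Obtain $\cN$ from $\cM'$ by adding an action to the initial state that stops with mean $0$ and variance $v$. Let $\tsched_0$ be the scheduler choosing it. The initial state is never revisited. So every scheduler of $\cN$ is a mixture of $\tsched_0$ and a scheduler $\sched$ of $\cM'$. By (\ref{eq:dem}),
\[
\Var^{\tsched_0,\tsched_0}=v,\qquad \max_{\sched}\Var^{\sched,\tsched_0}=\frac{H+v}{2}=\vartheta' .
\]
The expression (\ref{eq:dem}) is affine in each scheduler, and $\Var^{\dem}_{\cM'}=\Var^{\max}_{\cM'}$. It follows that $\Var^{\dem}_{\cN}=\max\{\Var^{\max}_{\cM'},\vartheta'\}$.

If $\cU$ does not reject $u$, then $\Var^{\max}_{\cM'}\geq\vartheta'$, and so $\Var^{\dem}_{\cN}=\Var^{\max}_{\cN}$. If $\cU$ rejects $u$, then $\Var^{\max}_{\cM'}<\vartheta'$. In this case, a mixture giving weight $p$ to $\tsched_0$ has variance
\[
p^2v+2p(1-p)\,\Var^{\sched,\tsched_0}+(1-p)^2\,\Var^{\sched}<\vartheta' .
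\]
As the maximal variance is attained, $\Var^{\max}_{\cN}<\Var^{\dem}_{\cN}$. Thus, $\nds=0$ iff $\cU$ does not reject $u$.

(2) Take the MDP and the threshold $\vartheta'$ for the minimal variance, with $h_2$ so large that $\vartheta'\geq0$. Add an action to the initial state that stops with variance $\vartheta'$. The variance of a mixture is at least the weighted mean of the variances of its parts. So every variance-minimal scheduler chooses the new action with probability $1$ if $\cU$ accepts $u$, and with probability $0$ if $\cU$ rejects $u$. An algorithm as in the statement would therefore yield a decidable set that separates the accepted from the rejected inputs.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:target}}\label{app:target}

\begin{proof}[Proof of Proposition~\ref{prop:integer}]
After scaling, the rewards and the target are integers. Then all targets arising in (\ref{eq:bellman}) are integers. Let $R=\max|\rew|/(1-\lambda)$, and abbreviate $r=\rew(s,\alpha,t)$.

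Let $E_s$ be the maximal expected value of $X$ from $s$, and let
\[
\Delta(s,\alpha)=E_s-\sum_tP(s,\alpha,t)(r+\lambda E_t)\geq0 .
\]
In each state, some action has $\Delta(s,\alpha)=0$. Let $(V_s)_s$ be the unique solution of
\[
V_s=\min_{\alpha\,:\,\Delta(s,\alpha)=0}V(s,\alpha),\qquad
V(s,\alpha)=\sum_tP(s,\alpha,t)\big(r^2+2\lambda rE_t+\lambda^2V_t\big).
\]
Both $(E_s)_s$ and $(V_s)_s$ are optimal values of finite discounted MDPs. So they are rational and computable by linear programming \cite{Puterman}.

Put $G(s,c)=c^2-2cE_s+V_s$. With $G$ in place of $F$, the term for $\alpha$ in (\ref{eq:bellman}) becomes
\[
c^2-2cE_s+2c\,\Delta(s,\alpha)+V(s,\alpha).
\]
Hence, we can compute a bound $B\geq R$ such that $G$ satisfies (\ref{eq:bellman}) for all $c\geq B$. This range of targets is closed under $c\mapsto(c-r)/\lambda$. Both $F$ and $G$ differ from $c^2$ by $O(1+|c|)$, and after $n$ steps the target has size $O(\lambda^{-n})$. Unfolding (\ref{eq:bellman}) $n$ times thus gives $|F(s,c)-G(s,c)|=O(\lambda^{n})$ for each fixed $c\geq B$. So $F=G$ on this range.

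Negating all rewards gives an analogous formula for all $c\leq-B'$, with a computable $B'$. For the finitely many remaining integer targets, (\ref{eq:bellman}) is the optimality equation of a finite MDP with discount factor $\lambda^2$ and known rational terminal values. Its unique solution is rational and computable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
The rationals whose denominator is a power of $q$ are dense, and we show that each such number $y$ has a representation. Choose $n$ with $q^ny\in\mathbb{Z}$ and $\lambda^n|y|\leq1$, and put $y_0=y$.

Suppose that $j<n$ and $q^{n-j}y_j\in\mathbb{Z}$. As $p$ and $q$ are coprime, there is a $d_j\in\{0,\dots,p-1\}$ such that $p$ divides $q^{n-j}(y_j-d_j)$. Then $y_{j+1}=\lambda(y_j-d_j)$ satisfies $q^{n-j-1}y_{j+1}\in\mathbb{Z}$. Finally, $d_n=y_n$ is an integer with
\[
|d_n|\leq1+\frac{p\lambda}{1-\lambda}=1+\frac{pq}{p-q}\leq p^2 .
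\]
By construction, $y=\sum_{j\leq n}d_j\lambda^{-j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noninteger}]
Let $1/\lambda=p/q$ in lowest terms and $\theta'=\lambda^2\theta$. Choose a rational $\varepsilon>0$ with $2(\varepsilon p^2)^2\leq\theta'$. Let $R$ be a rational bound on $|X|$ in $\cM$.

The MDP $\cN$ consists of $\cM$, a tracker $s_1$ of range $K\geq\max\{1/\lambda,\ R+1+\varepsilon p^2/(1-\lambda)\}$, and a new initial state $s_0$. For each $d\in\varepsilon\cdot\{-p^2,\dots,p^2\}$, the state $s_0$ has an action with the following effect:
\begin{itemize}
\item with probability $1/2$, the reward is $d$ and the process stays in $s_0$;
\item with probability $1/4$, the reward is $d$ and the process moves to $s_1$;
\item with probability $1/4$, the process stops with mean $-d$ and variance $(2-\lambda^2)\theta'-2d^2\geq0$.
\end{itemize}
One further action in $s_0$ has reward $0$. It moves to the initial state $\sinit$ of $\cM$ or stops, with probability $1/2$ each.

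Put $G(c)=F(s_0,c)-(c^2+\theta')/2$. We have to show that $G(0)<0$ iff $\Var^{\min}_{\cM}<\theta$. For $c'=(c-d)/\lambda$, we have
\[
\frac{\lambda^2}{2}\cdot\frac{c'^2+\theta'}{2}+\frac14\Big((c+d)^2+(2-\lambda^2)\theta'-2d^2\Big)=\frac{c^2+\theta'}{2}.
\]
So (\ref{eq:bellman}) takes the form
\begin{equation}\label{eq:G}
G(c)=\min\Big\{\frac{\lambda^2}{2}\big(F(\sinit,c/\lambda)-\theta\big),\ \ \min_d\Big(\frac{\lambda^2}{2}\,G\Big(\frac{c-d}{\lambda}\Big)+\frac{\lambda^2}{4}\,F\Big(s_1,\frac{c-d}{\lambda}\Big)\Big)\Big\}.
\end{equation}

Suppose that $\Var^{\min}_{\cM}\geq\theta$. Then $F(\sinit,\cdot)\geq\theta$, and (\ref{eq:G}) gives
\[
G(c)\geq\min\Big\{0,\ \frac{\lambda^2}{2}\min_dG\Big(\frac{c-d}{\lambda}\Big)\Big\}.
\]
We iterate this $n$ times, starting at $c=0$. The targets reached have size $O(\lambda^{-n})$, and $G(c)\geq-(c^2+\theta')/2$ for all $c$. So $G(0)\geq-O(2^{-n})$ for all $n$, which means $G(0)\geq0$.

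Now suppose that $\Var^{\min}_{\cM}<\theta$. Then $F(\sinit,\cdot)<\theta$ on an open interval around the expected value of a variance-minimal scheduler. We may take this interval inside $[-R-1,R+1]$. Actions $d_0,\dots,d_{n-1}$ lead from $c_0=0$ via $c_{i+1}=(c_i-d_i)/\lambda$ to $c_n=-\sum_{i<n}d_i\lambda^{i-n}$. By Lemma~\ref{lem:dense}, we can choose them such that $c_n/\lambda$ lies in the interval.

From $c_i=d_i+\lambda c_{i+1}$, we get $|c_i|\leq|c_n|+\varepsilon p^2/(1-\lambda)\leq K$ for all $i$. Hence, $F(s_1,c_i)=0$ for all $i$, and (\ref{eq:G}) yields
\[
G(0)\leq\Big(\frac{\lambda^2}{2}\Big)^{n+1}\big(F(\sinit,c_n/\lambda)-\theta\big)<0 .\qedhere
\]
\end{proof}

\end{document}
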